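\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\PP{\mathbf{P}}
\def\AAA{\mathbf{A}}
\def\CC{\mathbb{C}}
\def\JJ{\mathbb{J}}
\def\OO{\mathcal{O}}
\def\F{\mathcal{F}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cL{\mathcal{L}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cZ{\mathcal{Z}}
\def\one{\mathbf{1}}
\def\eps{\epsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\labelenumi}{(\roman{enumi})}

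\begin{document}

\title[Pointed $K3$ surfaces of genus 14]{Pointed $K3$ surfaces of genus 14 via the variety of reductions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We realize the general $K3$ surface of genus $14$ as the zero locus of five sections of a rank two vector bundle on the quaternionic variety of reductions. Using this model, we show that for $n\geq 1$ the moduli space $\F_{14,n}$ of $n$-pointed $K3$ surfaces of genus $14$ is rational if and only if $n\leq 8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F_g$ be the moduli space of complex polarized $K3$ surfaces of genus $g$, and let $\F_{g,n}$ be the $(19+2n)$-dimensional moduli space of such surfaces with $n$ ordered marked points. For fixed $g$, the Kodaira dimension of $\F_{g,n}$ is non-negative once $n$ is large, and Ma \cite{Ma} has made this effective by means of Borcherds products. One would like to know how many points can be marked before $\F_{g,n}$ ceases to be rational.

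Genus $14$ has been approached through Hassett's correspondence \cite{Has} with cubic fourfolds of discriminant $26$. In this way Nuer \cite{Nu} showed that $\F_{14}$ is unirational, and Farkas and Verra \cite{FV} showed that $\F_{14,1}$ is rational. In the opposite direction, $\F_{14,n}$ has non-negative Kodaira dimension for $n\geq 9$, by \cite[Theorem 1.3]{Ma}. The table in \emph{loc.\ cit.} leaves the seven intermediate cases open. We settle all of them.

\begin{theorem}\label{main}
The moduli space $\F_{14,n}$ is rational for $2\leq n\leq 8$. Consequently, for $n\geq 1$ it is rational if $n\leq 8$, and it is not uniruled if $n\geq 9$.
\end{theorem}

Our arguments need marked points, and we do not decide whether $\F_{14}$ itself is rational.

\vskip 4pt

In place of cubic fourfolds we use a projective model in the style of Mukai \cite{M2}. Let $M$ be a $6$-dimensional symplectic vector space, let $\Gamma:=PSp(M)$, and let $J$ be the $14$-dimensional summand of $\bigwedge^2M$. The Grassmannian $G:=\Gr(2,M)$ projects isomorphically into $\PP(J)$, and each orthogonal decomposition of $M$ into three planes gives a trisecant line to $G$. The closure $Y\subseteq \Gr(2,J)$ of the set of these lines is one of the \emph{varieties of reductions} of Iliev and Manivel \cite{IM}. To a $5$-dimensional subspace $A\subseteq J\cong J^{\vee}$ we attach
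$$S_A:=\{U\in Y: U\subseteq A^{\perp}\}\qquad\mbox{and}\qquad X_A:=G\cap \PP(A^{\perp}).$$

\begin{theorem}\label{model}
For general $A$, the surface $S_A$ is a general $K3$ surface of genus $14$. The lines it parametrizes sweep out a smooth threefold $R\subseteq \PP(A^\perp)=\PP^8$ of degree $18$. The space $W$ of quadrics containing $R$ has dimension $6$, and a hyperplane of $W$ links $R$ to the Fano threefold $X_A$. In this way $\Gr(5,J)/\Gamma$ is birational to the $\PP^5$-fibration over $\F_{14}$ parametrizing hyperplanes in $W$.
\end{theorem}

On curve sections, this linkage is the one between curves of genus $14$ and $8$ in $\PP^6$ with which Verra \cite{Ve} proved that $\mathcal{M}_{14}$ is unirational, and the idea comes from there. Other non-homogeneous Fano $12$-folds serve as ambient spaces in genus $16$ \cite{M3} and in genus $21$ \cite{Me}. The analogue of $R$ in genus $16$ is studied in \cite{Han}.

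\vskip 4pt

To pass from Theorem \ref{model} to Theorem \ref{main} we must remove the choice of a hyperplane in $W$. Each point $y\in R$ is singular on a unique quadric $q_y\in W$. The linear relations among the marked rulings of $R$ single out points on these rulings, and we take the hyperplane spanned by five of the corresponding quadrics. For $n\leq 7$ this leads to towers of Grassmann bundles. For $n=8$ we compare two such choices. Let $\cD\subseteq \F_{14,8}$ be the divisor along which three of the marked rulings become concurrent after projection from three others (see Section \ref{sec8}).

\begin{theorem}\label{eight}
The space $\F_{14,8}$ is birational to $\cD\times \PP^1$. The divisor $\cD$ is birational to $Y^3/\Gamma\times \PP^{19}$, and is rational.
\end{theorem}

\noindent\textbf{Conventions.} We write $\PP(V)$ for the space of lines in $V$, and use the same letter for a point of $\PP(V)$, the corresponding line, and a generator. \emph{General} means outside a countable union of proper subvarieties, and $\sim$ denotes birational equivalence. We constantly use that a generically injective map between irreducible varieties of equal dimension is birational.

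\section{$K3$ surfaces and the variety of reductions}

Let $\omega$ be the symplectic form on $M$. We identify $\JJ:=\bigwedge^2M$ with the space of self-adjoint endomorphisms of $M$ by $(v\wedge w)(z)=\omega(z,w)v-\omega(z,v)w$. It carries the bilinear form $\tr(xy)$, the cubic form $\Pf$ normalized by $\Pf(\one)=1$, and the product $x\circ y=\frac12(xy+yx)$. One has
\begin{equation}\label{formulas}
2\,x\circ (v\wedge w)=xv\wedge w+v\wedge xw,\qquad \tr\bigl(x(v\wedge w)\bigr)=2\,\omega(xv,w).
\end{equation}
Let $J$ be the traceless part of $\JJ$, which we also regard as $\JJ/\CC\one$. For a subspace $B\subseteq J$, we write $B^{\perp}$ for its orthogonal in $J$ and put $\widehat B:=B\oplus \CC\one$. As $\Pf(\one)\neq 0$, projection from $\one$ embeds $G\subseteq \PP(\JJ)$ in $\PP(J)$. For $e\in G$, let $P_e\subseteq M$ be the corresponding plane, and let $F_e\subseteq J$ be the image of $\bigwedge^2P_e^{\perp}$. This is a $6$-dimensional space containing $e$, and
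\begin{equation}\label{Fperp}
F_e^{\perp}=(P_e\wedge M)\cap J.
\end{equation}

A \emph{frame} is an unordered orthogonal decomposition $M=P_1\oplus P_2\oplus P_3$ into planes. Its projectors $\eps_1,\eps_2,\eps_3$ add up to $\one$, so they span a $2$-dimensional subspace of $J$. Let $Y\subseteq \Gr(2,J)$ be the closure of the set of these subspaces, and let $\cU$ be the tautological subbundle.

\begin{theorem}[Iliev--Manivel \cite{IM}]\label{IM}
The variety $Y$ is smooth of dimension $12$, with $\omega_Y=(\det\cU)^{\otimes 5}$. The map $\PP(\cU)\to \PP(J)$ is the blow-up of $G$.
\end{theorem}

An element of $\JJ$ satisfying a quadratic equation differs from a decomposable one by a scalar. So for $x\in \PP(J)\setminus G$ the classes of $x$ and $x^2$ in $J$ are independent, and they span the unique $U\in Y$ containing $x$. For $e\in G$, the $U\in Y$ containing $e$ form a $\PP^4$, and they are those with $e\subseteq U\subseteq F_e$. Indeed, if $P_e$ is non-degenerate, the general such $U$ comes from a frame, and the remaining case follows by specialization.

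\begin{lemma}\label{delta}
Represent $e\in G$ by a decomposable $\eps\in \JJ$, with $\eps^2=\kappa\eps$. The map
$$\delta_e:J\to J/e,\qquad v\mapsto 2\,\eps\circ v-\kappa v,$$
has image $F_e/e$, and its kernel is the affine tangent space to $G$ at $e$.
\end{lemma}
\begin{proof}
If $\kappa\neq 0$, then by (\ref{formulas}) the map kills $P_e\wedge M$ and is multiplication by $-\kappa$ on $\bigwedge^2P_e^{\perp}$. If $\kappa=0$, it still kills the tangent space, by continuity. Take a symplectic basis $v_i,v_i^*$ with $\eps=v_1\wedge v_2$. By (\ref{formulas}), the space $\eps\circ\JJ$ is spanned by $P_e\wedge P_e^{\perp}$ and by $v_1\wedge v_1^*+v_2\wedge v_2^*=\one-v_3\wedge v_3^*$. Its image in $J$ is $F_e$.
\end{proof}

For $A\in \Gr(5,J)$ we set $T:=A^{\perp}$. Then $S=S_A$ is the zero scheme of a section of $(\cU^{\vee})^{\oplus 5}$. We call $A$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $X=X_A$ is a smooth threefold;
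\item[(A2)] $S$ is smooth of dimension $2$ at each of its points;
\item[(A3)] $\dim (T\cap F_e)\leq 2$ for every $e\in X$.
\end{enumerate}
These conditions are open. The first two hold for general $A$ by Bertini's theorem. So does the third: the condition $e\in X$ has codimension $5$, the condition that the pairing $A\times F_e/e\to \CC$ have corank at least $2$ has codimension $4$, and $\dim G=8$.

For admissible $A$, the threefold $X$ is a linear section of $G\subseteq \PP(\JJ)$, hence a prime Fano threefold of degree $14$. We put
$$E:=\cU^{\vee}|_S,\qquad H:=\det E,\qquad \pi:R:=\PP(\cU|_S)\to S.$$
For $x\in S$ we write $U_x\subseteq T$ for the corresponding subspace and $\ell_x:=\PP(U_x)$. For marked points $x_i$ we abbreviate these to $U_i$ and $\ell_i$. Each $a\in A$ defines a quadratic form $Q_a(v):=\tr(av^2)$ on $T$. Let $Z_A\subseteq \PP(T)$ be the scheme cut out by these quadrics.

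\begin{proposition}\label{link}
Let $A$ be admissible.
\begin{enumerate}
\item The map $R\to \PP(T)$ is an embedding, and $Z_A=R\cup X$ is a reduced complete intersection. The ideal sheaf of $R$ is generated by $W:=H^0(\mathcal{I}_R(2))$, in which $a\mapsto Q_a$ embeds $A$ as a hyperplane.
\item For $y\in R$ there is, up to scalars, a unique non-zero $q_y\in W$ singular at $y$. It lies in $A$ if and only if $y\in G$, and in that case
\begin{equation}\label{dict}
T\cap F_y=U_{\pi(y)},\qquad A\cap F_y^{\perp}=\langle q_y\rangle.
\end{equation}
\item $(S,H)$ is a $K3$ surface of genus $14$. The bundle $E$ is simple and rigid, with $c_2(E)=8$ and $H^0(E)=T^{\vee}$. It is stable if $\Pic(S)=\mathbb{Z}H$.
\end{enumerate}
\end{proposition}

\begin{proof}
Away from $G$, the vectors $v,v^2$ form a basis of the pull-back of $\cU$, so there $R$ maps isomorphically onto $Z_A$. The scheme-theoretic fibre of $R$ over $e\in X$ is $\PP((T\cap F_e)/e)$, which by (A3) is empty or a reduced point. Thus $R$ is embedded. Also $X\subseteq Z_A$, so $Z_A$ is supported on $R\cup X$ and is a complete intersection.

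At $e\in X$ the differential of $Q_a$ is $v\mapsto \tr(a\,\delta_e(v))$. By (A1) and Lemma \ref{delta} we have $\delta_e(T)=F_e/e$. Hence $Q_a$ is singular at $e$ exactly when $a\perp F_e$. A non-zero such $a$ exists exactly when the pairing $A\times F_e/e\to\CC$ is degenerate, that is, when $e\in R$. By adjunction $\omega_S$ is trivial, so the Fano threefold $X$ is not a component of $R$. Therefore $Z_A$ is generically reduced, hence reduced, and $\deg R=32-14=18$.

We have $\omega_{Z_A}=\OO(1)$ and $\omega_X=\OO(-1)$. Linkage \cite{PS} gives the exact sequence
$$0\longrightarrow \OO_X(-2)\longrightarrow \OO_{Z_A}\longrightarrow \OO_R\longrightarrow 0.$$
Thus $W/A=H^0(\OO_X)$, and $W$ generates $\mathcal{I}_R(2)$. This proves (i). Since $R$ is smooth of codimension $5$, the quadric $q_y$ exists and is unique, and (ii) follows from the previous paragraph.

The same sequence gives $h^0(\OO_R)=1$ and $h^1(\OO_R)=0$, so $S$ is a $K3$ surface. It also gives $H^0(E)=T^{\vee}$ and $\chi(E)=8+1=9$. From $H^2-c_2=18$ and $4+\frac12H^2-c_2=9$ we obtain $H^2=26$ and $c_2=8$. In particular $H$ is primitive.

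We claim that every rank one subsheaf $L\subseteq E$ has $h^0(L)\leq 4$. We may assume $L$ saturated. Then $H^0(L)\subseteq T^{\vee}$ vanishes on a surface in $R$ birational to $S$. If $h^0(L)\geq 5$, this surface lies in a $\PP^3$. As $R$ is cut out by quadrics, it then lies in a quadric of this $\PP^3$, which is absurd. The claim gives stability when $\Pic(S)=\mathbb{Z}H$. If $E$ were not simple, it would have an endomorphism of rank one, whose kernel and image would give $h^0(E)\leq 8$. So $E$ is simple. Its Mukai vector $(2,H,7)$ has square $-2$, so it is rigid.
\end{proof}

\begin{lemma}\label{recover}
Let $A,A'$ be admissible. Every projective isomorphism $\PP(T)\to \PP(T')$ taking $Z_A$ to $Z_{A'}$ is induced by a unique element of $\Gamma$.
\end{lemma}
\begin{proof}
The isomorphism takes $X_A$ to $X_{A'}$. On a smooth threefold linear section of $G$, the dual tautological bundle has space of sections $M^{\vee}$, and it is the only globally generated stable bundle with its rank and Chern classes; see \cite[Appendix B]{KPS}. So $X_A\to X_{A'}$ is induced by a unique $g\in PGL(M)$. The resulting map $\PP(\widehat T)\to \PP(\widehat{T}')$ commutes with the projections from $\one$, since it does so on $X_A$. Hence $g$ fixes $\one\in\PP(\JJ)$, that is, $g\in \Gamma$.
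\end{proof}

\begin{proof}[Proof of Theorem \ref{model}]
Consider the map $A\mapsto (S_A,H)$ from the admissible locus to $\F_{14}$. By rigidity, $E$ is constant along a connected component of a fibre, and so are $R$ and $W$. By Lemma \ref{recover}, the hyperplane $A\subseteq W$ determines the $\Gamma$-orbit of $A\subseteq J$. The fibres therefore have dimension at most $21+5$. As $\dim \Gr(5,J)=45$, the map is dominant.

For general $A$ it follows that $\Pic(S)=\mathbb{Z}H$ and that $S$ has no non-trivial automorphisms. Then $E$ is the unique stable bundle with Mukai vector $(2,H,7)$, see \cite{M1}. So $R\subseteq \PP(T)$ and $W$ depend on $S$ alone. Let $\cP$ be the $\PP^5$-fibration, over an open subset of $\F_{14}$, of hyperplanes in $W$. By Lemma \ref{recover}, the general fibre of $\Gr(5,J)\dashrightarrow \cP$ is a single free orbit. Since $\dim\cP=24$, this map is dominant.
\end{proof}

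We fix dense open sets $\cA^{\circ}\subseteq \Gr(5,J)$ and $\cP^{\circ}\subseteq \cP$, with $\cA^\circ$ consisting of admissible subspaces, such that $\cA^{\circ}\to \cP^{\circ}$ is a $\Gamma$-torsor.

\section{The scroll of degree 18 and its singular quadrics}

We now study the morphism
$$\sigma:R\longrightarrow \PP(W),\qquad y\mapsto q_y.$$
Let $h$ be the hyperplane class of $R$, let $N$ be its normal bundle, and put $\cL:=\sigma^*\OO(1)$. There is an exact sequence
\begin{equation}\label{normal}
0\longrightarrow N(-2h)\longrightarrow W^{\vee}\otimes \OO_R\longrightarrow \cL\longrightarrow 0.
\end{equation}
As $K_R=H-2h$, we get $\cL=\OO_R(3h-H)$. Since $E$ is simple,
\begin{equation}\label{vanish}
H^0\bigl(R,\cL(-h)\bigr)=H^0\bigl(S,\Sym^2E(-H)\bigr)=0.
\end{equation}

\begin{proposition}\label{sigma}
Let $A$ be admissible and $x\in S$.
\begin{enumerate}
\item The image of $\sigma$ spans $\PP(W)$.
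\item The map $\sigma$ embeds $\ell_x$ as a twisted cubic. If $W_x\subseteq W$ is its span, then $\bigcup_{x\in S}W_x=W$.
\item The natural map $T_xS\otimes U_x\to T/U_x$ is injective. Thus the subspace $\Theta_x\subseteq T$ annihilated by $H^0(E\otimes \mathfrak{m}_x^2)$ has dimension $6$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the sequence $0\to \pi^*T_S\to \pi^*(T/\cU)(h)\to N\to 0$. Twisting by $-2h$ gives $\pi_*N(-2h)=T_S(-H)$ and $R^1\pi_*N(-2h)=0$. So (\ref{normal}) pushes forward to
$$0\longrightarrow T_S(-H)\longrightarrow W^{\vee}\otimes \OO_S\longrightarrow \Sym^3E(-H)\longrightarrow 0.$$
This gives the twisted cubics, and also (i), because $H^0(T_S(-H))=0$. An element $q\in W$ defines a section of $\Omega_S(H)$, which vanishes at $x$ if and only if $q\in W_x$. As $c_2(\Omega_S(H))=50$, we get (ii). Twisting the first sequence by $-3h$ identifies the kernel in (iii) with $H^0(\ell_x,N(-3h))$, which is zero by (\ref{normal}).
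\end{proof}

For the rest of this section $\Pic(S)=\mathbb{Z}H$. By stability, a non-zero $s\in H^0(E)$ has finitely many zeros. So the hyperplane section $\Sigma_s\subseteq R$ it defines is integral, and by (\ref{vanish})
\begin{equation}\label{span}
\sigma(\Sigma_s)\ \mbox{ spans }\ \PP(W).
\end{equation}
Stability also shows that two independent sections $s,s'$ generically generate $E$. This has two consequences.

First, if $B\subseteq T$ is any subspace and $x$ is general, then $\dim(B+U_x)=\min\{\dim B+2,9\}$. We use this without comment.

Second, $D=\{s\wedge s'=0\}\in |H|$ is an integral curve, and $\Sigma_s\cap \Sigma_{s'}$ consists of finitely many rulings and one curve $C$ mapping birationally onto $D$. If $\dim B=6$, the projection
$$\rho_B:R\dashrightarrow \PP(T/B)=\PP^2$$
therefore has no base divisor and contracts no divisor to a point. The closure of its general fibre is such a curve $C$, and the corresponding curves $D$ form a net. For general $x,x'\in S$ there is a unique pair $(y,y')\in \ell_x\times \ell_{x'}$ with $\rho_B(y)=\rho_B(y')$. It is a general pair of points on a general fibre, because the triples $(D,x,x')$ with $x,x'\in D$ form an irreducible fourfold dominating $S^2$.

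\begin{lemma}\label{monodromy}
A general section of $E$ has eight simple zeros, and any four of them are general points of $S$.
\end{lemma}
\begin{proof}
Four general points are zeros of a unique section up to scalars, and the resulting map $S^4\dashrightarrow \PP(T^\vee)$ has finite fibres. It is thus enough to show that the monodromy group of the zeros is $\mathfrak{S}_8$. It is $2$-transitive, since distinct rulings are disjoint.

The singular points of $\Sigma_s$ lie over the zeros $x$ of $s$, and they are the $y\in \ell_x$ annihilating the image of $ds_x$. A general hyperplane tangent to $R$ at $y$ does not contain $\Theta_x$. For it $ds_x\neq 0$, and $y$ is an isolated singularity. So the dual variety of $R$ is a hypersurface, and a general tangent hyperplane section has a single ordinary node. The corresponding section has one double and six simple zeros, which yields a transposition.
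\end{proof}

\begin{lemma}\label{curve}
Let $x_1,x_2,x_3\in S$ be general, and let $C$ be a general fibre of the projection from $U_1+U_2+U_3$. Then $\sigma(C)$ spans $\PP(W)$.
\end{lemma}
\begin{proof}
Let $s$ be a general section vanishing at $x_1,x_2,x_3$, with further zeros $x_4,\ldots,x_8$. Then $\Sigma_s$ is the blow-up of $S$ at these eight points, and on it $h=H-\sum \ell_i$. The pencil $|h-\ell_1-\ell_2-\ell_3|$ does not have $\ell_i$ as a fixed component for $i\geq 4$, by Lemma \ref{monodromy}. Suppose $\ell_1$ is fixed. Then every $s'$ vanishing at $x_1,x_2,x_3$ satisfies $ds'=c\,ds$ at $x_1$ for some scalar $c$. So $s'-cs$ vanishes on $\Theta_{x_1}+U_2+U_3=T$, which is absurd. The same applies to $\ell_2,\ell_3$. Hence $C$ is a general member of this pencil, and
$$\cL|_{\Sigma_s}(-C)=\OO_{\Sigma_s}(h-\ell_4-\cdots-\ell_8).$$
This bundle has no sections, because $\ell_4,\ldots,\ell_7$ span the hyperplane $\{s=0\}$. We conclude by (\ref{span}).
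\end{proof}

\begin{remark}\label{step}
Let $\Lambda\subseteq W$ be a subspace. Let $y$ be a general point of an irreducible subvariety of $R$ on which $y\mapsto q_y\in \PP(W/\Lambda)$ is non-constant. Then a general hyperplane containing $\Lambda+\langle q_y\rangle$ is a general hyperplane containing $\Lambda$. Indeed, a general hyperplane meets any given dense open subset of a projective variety of positive dimension. In particular, five such steps starting from $\Lambda=0$ produce a general hyperplane of $W$.
\end{remark}

A \emph{rule} on an irreducible subvariety $\mathcal{V}\subseteq \F_{14,n}$ is a dominant rational map $\mathcal{V}\dashrightarrow \cP$ over $\F_{14}$. Pulling back $\cA^{\circ}\to \cP^{\circ}$ gives a $\Gamma$-torsor over an open subset of $\mathcal{V}$, the \emph{torsor of the rule}. It is irreducible of dimension $\dim \mathcal{V}+21$, and its points are tuples $(A,U_1,\ldots,U_n)\in \cA^\circ\times Y^n$.

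\section{The rationality of $\F_{14,5}$, $\F_{14,6}$ and $\F_{14,7}$}\label{sec5}

We start with some remarks on quotients. Suppose a subgroup of $\Gamma$ acts generically freely on a variety $\cZ$, and let $K$ be the field of invariant functions. Equivariant families over $\cZ$ descend to $K$-varieties, and the following ones descend to $K$-rational varieties.
\begin{enumerate}
\item[(a)] Grassmann bundles of equivariant vector bundles, by descent of vector bundles (the no-name lemma).
\item[(b)] The family $\cZ\times Y$. By Theorem \ref{IM}, its descent is birational to a general hyperplane in the descent of $\PP(J)$.
\item[(c)] The family $\Gr(2,M')$, where $M'\subseteq M\otimes \OO_{\cZ}$ is an invariant subbundle of rank $2r$; in particular $\cZ\times G$.
\end{enumerate}
To see (c), note that $\mathrm{End}(M)$ descends to a central simple algebra of degree $6$ with a symplectic involution. This is a $3\times 3$ matrix algebra over a possibly split quaternion algebra $\mathbb{H}$. The descent of $\Gr(2,M')$ is the projective space of $\mathbb{H}^r$, and it contains $\mathbb{H}^{r-1}$ as an open subset.

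Let $\cE$ be the variety of $5$-tuples $(\eps_1,\ldots,\eps_5)$ of non-zero decomposable elements of $\JJ$ with $\sum \eps_i=\one$. It is a fibre of a $GL(M)$-equivariant map over a dense orbit with connected stabilizer, so it is irreducible of dimension $45-15=30$.

\begin{lemma}\label{quot}
The group $\Gamma$ acts generically freely on $\cE$ and on $Y^3$. The varieties $\cE/\Gamma$ and $Y^3/\Gamma\times \AAA^{16}$ are rational.
\end{lemma}
\begin{proof}
The group $PGL(M)$ has a dense orbit in $G^4$. Its stabilizer is $PGL_2$, acting through the first factor of $M=\CC^2\otimes \CC^3$. As $PGL_2$-varieties,
$$G\sim \CC^2\oplus \mathfrak{sl}_2^{\oplus 2},\qquad \PP(\JJ)\sim \CC^5\oplus \mathfrak{sl}_2^{\oplus 3}.$$
The action on $\mathfrak{sl}_2^{\oplus 2}$ is generically free with quotient $\AAA^3$. So the actions of $PGL(M)$ on $G^5$ and on $G^4\times \PP(\JJ)$ are generically free with rational quotient. The second fact gives the same properties for the action of $\Gamma$ on $G^4$. The first gives them for $\cE$, since $\cE/\Gamma$ is birational to the projectivization of a rank $5$ vector bundle over $G^5/PGL(M)$.

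For two general frames the nine numbers $\tr(\eps_i\eps'_j)$ are distinct. Indeed, for frames coming from two orthonormal bases of $\CC^3$, they are twice the squares of the entries of an orthogonal matrix. So an element of $\Gamma$ preserving two general frames preserves each of their planes. The same holds for a general frame and a general plane. Since five general planes have trivial stabilizer, $\Gamma$ acts generically freely on $Y^3$ and on $Y\times G^2$. By (b) and (c),
\begin{align*}
Y^3/\Gamma\times \AAA^{16}&\sim (Y^3\times G^2)/\Gamma\sim (Y\times G^2)/\Gamma\times \AAA^{24}\\
&\sim (Y\times G^4)/\Gamma\times \AAA^8\sim G^4/\Gamma\times \AAA^{20}.\qedhere
\end{align*}
\end{proof}

Let $(S,x_1,\ldots,x_5)$ be general. As $\dim T=9$, there is up to scalars a unique relation
$$y_1+\cdots+y_5=0,\qquad 0\neq y_i\in U_i.$$

\begin{proposition}\label{five}
The quadrics $q_{y_1},\ldots,q_{y_5}$ span a general hyperplane $A\subseteq W$. In the model defined by $A$, the points $y_i\in G$ are linearly independent in $\PP(\JJ)$.
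\end{proposition}
\begin{proof}
Let $\Xi\subseteq R^5$ be the closure of the set of these $5$-tuples. It is irreducible, so it suffices to find for a general hyperplane $A$ one point of $\Xi$ with the two properties. We let $x_1,x_2,x_3$ collide.

Take general points $x,x_4,x_5$. There is a unique relation $t+y_4+y_5=0$ with $t\in \Theta_x$ and $y_i\in U_i$. The class $\bar t\in \Theta_x/U_x=T_xS\otimes U_x$ is non-zero.

\vskip 3pt
\noindent\emph{Step 1: the tensor $\bar t$ has rank two.} Suppose $\bar t=\nu\otimes u$. Choose a general hyperplane $A$, so that $u\notin G$, and put $B:=U_x+U_4+U_5$. Viewed in $T_{U_x}Y\subseteq \Hom(U_x,J/U_x)$, the vector $\nu$ satisfies
$$\nu(u)\in B/U_x,\qquad \nu(U_x)\not\subseteq B/U_x,\qquad \nu(U_x)\subseteq T/U_x.$$
The second condition holds because $\dim (\Theta_x\cap B)=3$. Now fix $U_x,U_4,U_5\in Y$. For $u\notin G$, the map $\nu\mapsto \nu(u)$ is an isomorphism $T_{U_x}Y\to J/U_x$, by Theorem \ref{IM}. So the pairs $(u,\nu)$ satisfying the first two conditions form, up to scalars, a family of dimension at most $4$. For each of them, the third condition has codimension $5$ for $A\in\Gr(5,B^{\perp})$. But $A$ is general in this Grassmannian, a contradiction.

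\vskip 3pt
\noindent\emph{Step 2: for all distinct $y_1,y_2,y_3\in \ell_x$, we have $(y_1,\ldots,y_5)\in \Xi$.} Choose local coordinates $z$ at $x$ and a local trivialization $u(z):\CC^2\to U_z\subseteq T$. Write
$$t=u(0)c_0+\partial_1u(0)c_1+\partial_2u(0)c_2.$$
By Step 1 the vectors $c_1,c_2$ are independent, and a linear change of coordinates makes them any basis of $\CC^2$. For small $\lambda$ the relation deforms to
$$u(0)c_0(\lambda)+\frac{u(\lambda,0)-u(0)}{\lambda}c_1(\lambda)+\frac{u(0,\lambda)-u(0)}{\lambda}c_2(\lambda)+y_4(\lambda)+y_5(\lambda)=0.$$
For $\lambda\neq 0$ this is the unique relation for the points $(\lambda,0),(0,\lambda),(0,0),x_4,x_5$. Its first three terms tend projectively to $u(0)c_1$, $u(0)c_2$ and $u(0)(c_1+c_2)$.

\vskip 3pt
\noindent\emph{Step 3.} The pair $(y_4,y_5)$ is general on a general fibre $C$ of $\rho_{\Theta_x}$. We claim that the map $C\dashrightarrow \PP(W/W_x)$ is non-constant. Let $\phi,\phi'\in H^0(\cL)$ be the two equations of $W_x$. If the claim fails, then $\phi/\phi'=f/f'$ for coprime forms $f,f'$ of degree $d\geq 1$ in the sections defining $\rho_{\Theta_x}$. These forms vanish on no common divisor of $R$. So $f$ divides $\phi$, contradicting (\ref{vanish}).

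Thus $q_{y_4},q_{y_5}$ are independent modulo $W_x$. Since $C$ meets $\ell_x$, the claim also shows that $\sigma(C)$ does not lie in a line. By Remark \ref{step}, a general hyperplane $A$ through $q_{y_4},q_{y_5}$ is a general hyperplane. It cuts $\sigma(\ell_x)$ in three distinct points $q_{y_1},q_{y_2},q_{y_3}$, and the five quadrics span $A$. The points $y_1,y_2,y_3$ are not collinear in $\PP(\JJ)$, because $G$ is cut out there by quadrics and $\ell_x\not\subseteq G$. So they span $\widehat U_x$, modulo which $y_4,y_5$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=5,6,7$]
Write $n=5+m$. Proposition \ref{five} gives a rule on $\F_{14,n}$, whose torsor has dimension $50+2m$. The relation among the $y_i$ lifts to a unique $(\eps_1,\ldots,\eps_5)\in \cE$, with $\eps_i$ representing $y_i$.

Put $B:=\langle y_1,\ldots,y_5\rangle\subseteq T$, a space of dimension $4$. The five spaces $U_i/y_i$ span $T/B$, so $U_i\cap B=y_i$. By (\ref{dict}), the space $F_{y_i}+B$ has dimension $9$, and it meets $T$ in the $5$-dimensional space $U_i+B$. Hence
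$$B_i:=F_{y_i}+B+\textstyle\sum_{j>5}U_j$$
has dimension $9+2m$, and $q_{y_i}\in \PP(B_i^{\perp})=\PP^{4-2m}$.

The data $\bigl((\eps_i)_{i\leq 5},(U_j)_{j>5},(q_{y_i})_{i\leq 5}\bigr)$ define an equivariant map from the torsor to a product of five $\PP^{4-2m}$-bundles over an open subset of $\cE\times Y^m$. This map is generically injective, because the $q_{y_i}$ span $A$ and $U_i=T\cap F_{y_i}$ for $i\leq 5$. The target has dimension $30+12m+5(4-2m)=50+2m$, so the map is birational. By (a) and (b) we get $\F_{14,n}\sim \cE/\Gamma\times \AAA^{20+2m}$, which is rational by Lemma \ref{quot}.
\end{proof}

\section{The rationality of $\F_{14,8}$}\label{sec8}

Take a general $(S,x_1,x_2,x_5)$ and two general fibres $C,C'$ of the projection from $U_1+U_2+U_5$. Choose general points
$$z_3,z_4,z_6\in C,\qquad z_7,z_8\in C',$$
and set $x_j:=\pi(z_j)$. We define $\cD\subseteq \F_{14,8}$ to be the closure of the set of resulting pointed surfaces. On $\cD$ the projections of $\ell_3,\ell_4,\ell_6$ are concurrent. The points $x_1,x_2,x_5,x_7,x_8$ and any two of $x_3,x_4,x_6$ are general, and the $x_j$ determine the $z_j$. So $\cD$ is irreducible of dimension $19+6+4+5=34$.

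We first parametrize $\cD$. For a general triple of frames with span $B\subseteq J$, consider the cubic fivefold $\{\Pf=0\}\subseteq \PP(\widehat B)$. These cubics form a family $\cX$ over an open subset of $Y^3$.

\begin{lemma}\label{cubic}
The family $\cX$ descends to a rational variety over $K=\CC(Y^3)^{\Gamma}$.
\end{lemma}
\begin{proof}
Let $M=P_1\oplus P_2\oplus P_3$ be the first frame, with projectors $\eps_i$. Projection from the plane spanned by the $\eps_i$ maps the descent of $\cX$ to $\PP^3_K$. It suffices to show that the generic fibre is rational over $k=K(\PP^3)$.

Over $\bar k$ the fibre corresponds to a general $b\in \JJ$ with blocks $b_{ij}:P_j\to P_i$ and $b_{ii}=0$. It is the cubic surface
$$\Pf\Bigl(\sum \xi_i\eps_i+tb\Bigr)=\xi_1\xi_2\xi_3-t^2(n_1\xi_1+n_2\xi_2+n_3\xi_3)+mt^3=0,$$
where $n_1,n_2,n_3$ are the determinants of $b_{23},b_{31},b_{12}$, and $m=\tr(b_{12}b_{23}b_{31})$. We have $n_1n_2n_3\neq 0$ and $m^2\neq 4n_1n_2n_3$. So the only singularities are ordinary nodes at the three points $\eps_i$. On the minimal resolution the three lines joining them become disjoint $(-1)$-curves. Contracting these gives a del Pezzo surface of degree $6$ over $k$, and such a surface is $k$-rational if it has a $k$-point \cite[Chapter IV]{Man}. It is therefore enough to find a $k$-point on the cubic surface. (If the point is a node, we project from it instead.)

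For general $v=v_1+v_2+v_3\in M$, with $v_i\in P_i$, put
$$p_{ij}:=\omega(v_i,bv_j)=-p_{ji},\qquad v':=p_{23}v_1+p_{31}v_2+p_{12}v_3.$$
Then $\omega(v_i,bv')=0$, so the component of $bv'$ in $P_i$ is a multiple of $v_i$. Hence there are unique $\xi_i$ with $(\sum \xi_i\eps_i+b)v'=0$, and this gives a point of the surface. Renumbering the $P_i$ changes $v'$ only by a sign. So we obtain a $k$-rational map from the descent of $\PP(M)$ to the surface.

This Severi--Brauer variety is split by an extension of degree at most $2$, as its class is that of $\mathbb{H}$. So the surface has a point of degree at most $2$. A line through two conjugate points either lies on the cubic or meets it in a third point, and in both cases we obtain a $k$-point.
\end{proof}

\begin{proposition}\label{Drat}
The divisor $\cD$ is birational to $Y^3/\Gamma\times \AAA^{19}$, and is rational.
\end{proposition}
\begin{proof}
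By Lemma \ref{curve} and Remark \ref{step}, the five quadrics $q_{z_j}$ span a general hyperplane $A\subseteq W$, even when $x_1,x_2,x_5,C,C'$ are fixed. This is a rule on $\cD$, whose torsor has dimension $55$.

Put $B:=U_1+U_2+U_5$ and $B':=B+z_3+z_7$. Then $A$ is general and $B'$ is a general hyperplane of $T$, so $B'$ is general in $\Gr(8,J)$. As $\one$ lies in the dense $GL(M)$-orbit, $G\cap \PP(\widehat{B}')$ is a general surface section of $G$. By \cite{M2} it is a general $K3$ surface of genus $8$, so its hyperplane sections are integral. Therefore the tuple $(U_1,U_2,U_5,z_3,z_4,z_6,z_7,z_8)$ lies in the subvariety $\cQ\subseteq Y^3\times G^5$ defined by the following conditions: $\dim B=6$, the linear section $G\cap \PP(B+z_3)$ is an integral curve containing $z_4,z_6$, and $G\cap \PP(B+z_7)$ is an integral curve containing $z_8$. This variety is irreducible of dimension $36+16+3=55$.

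The hyperplane $\PP(B')$ contains only finitely many rulings. So $F_{z_j}\cap B'=U_j\cap B'=z_j$, and $q_{z_j}$ spans $(F_{z_j}+B')^{\perp}$. The tuple thus determines $A$ and all the $U_j$. It follows that $\cD\sim \cQ/\Gamma$.

Take a general point of $\cQ$. Represent the $z_j$ by decomposable $\eps_j\in \JJ$, scaled so that
$$w:=\eps_3-\eps_4,\qquad w':=\eps_3-\eps_6,\qquad w'':=\eps_7-\eps_8$$
lie in $\widehat B$. Three general points of either curve have non-zero wedge product, since otherwise $\Pf$ would vanish on the span of the curve, which contains $\one$. So $w,w',w''$ have rank $4$, and $P_{z_3}=\mathrm{im}(w)\cap \mathrm{im}(w')$. There is a unique multiple of $\eps_3$ whose difference with $w$ is decomposable. Hence $w$ and $z_3$ determine $z_4$, and similarly for the other two pairs.

So $\cQ$ maps generically injectively to the variety of tuples $(w,w',w'',P)$, where $w,w',w''$ lie in one fibre of $\cX\to Y^3$ and $P=P_{z_7}\in \Gr(2,\mathrm{im}(w''))$. This variety is irreducible of dimension $36+15+4=55$, so the map is birational. We conclude by Lemma \ref{cubic}, by (c) and by Lemma \ref{quot}.
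\end{proof}

We now introduce a second rule, defined on the whole of $\F_{14,8}$. Put
$$T_0:=U_1\oplus U_2\oplus U_3\oplus U_4,\qquad \Sigma:=R\cap \PP(T_0),\qquad y_j:=\ell_j\cap \PP(T_0)\quad (5\leq j\leq 8).$$
Let $y_0\in \ell_1$ be the component of $y_7$ in $U_1$. Write $q_j:=q_{y_j}$, and set
\begin{equation}\label{rule8}
A_0:=\langle q_5,q_6,q_7,q_8\rangle,\qquad A:=A_0+\langle q_0\rangle.
\end{equation}
Let $\F'\subseteq \F_{14,8}$ be the open set on which these points are well defined and $A$ is a hyperplane belonging to $\cP^{\circ}$.

\begin{lemma}\label{meets}
At a general point of $\cD$, formula (\ref{rule8}) gives a general hyperplane. In particular $\F'$ meets $\cD$.
\end{lemma}
\begin{proof}
We apply Remark \ref{step} to $y_5,y_6,y_0,y_7,y_8$, in this order. The points $x_1,\ldots,x_5$ are general. So $\Sigma$ is the blow-up of $S$ at eight points, $y_5$ is general on $\Sigma$, and (\ref{span}) applies.

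These five points determine the curve $D=\pi(C)$, which is singular at $x_1$. The point $y_6$ is general on its strict transform $\widetilde D\subseteq \Sigma$. Suppose $\sigma(\widetilde D)$ lies in a line through $q_5$. Since $\widetilde D\cdot \ell_1\geq 2$ and $\sigma$ embeds $\ell_1$, this line lies in $\PP(W_{x_1})$. So $q_5\in W_{x_1}$, contradicting (\ref{span}).

Choosing $y_7$ general on $\Sigma$ amounts to choosing $y_0$ general on $\ell_1$, and then $y_7$ general on the fibre $C_0$ over $y_0$ of the projection $\Sigma\dashrightarrow \ell_1$ from $U_2+U_3+U_4$. The curve $\sigma(\ell_1)$ is not planar, and $\sigma(C_0)$ spans $\PP(W)$ by Lemma \ref{curve}. Finally $y_8$ is general on $\Sigma$.
\end{proof}

Let $\widetilde\F\to \F'$ be the torsor of this rule, and let $\widetilde\cD\subseteq \widetilde\F$ be the preimage of $\cD$. They are irreducible, of dimensions $56$ and $55$. Let $\cB\subseteq Y^4\times G^4$ be the closure of the image of
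$$\beta:\widetilde\F\to Y^4\times G^4,\qquad (A,U_1,\ldots,U_8)\mapsto (U_1,\ldots,U_4,y_5,\ldots,y_8).$$

\begin{lemma}\label{pencil}
The subspaces $A_0\subseteq T_0^{\perp}$ of $J$ are constant on the fibres of $\beta$, and $\widetilde\F$ is birational to the $\PP^1$-bundle $\PP(T_0^{\perp}/A_0)$ over an open subset of $\cB$.
\end{lemma}
\begin{proof}
For $5\leq j\leq 8$ we have $F_{y_j}\cap T_0=y_j$, by (\ref{dict}). So $q_j$ spans $(F_{y_j}+T_0)^{\perp}$, which proves the first assertion. A point of the fibre is determined by $A$, since $U_j=T\cap F_{y_j}$.

Conversely, let $A'\in \cA^{\circ}$ satisfy $A_0\subseteq A'\subseteq T_0^{\perp}$. Then $U_1,\ldots,U_4\in S_{A'}$. As $q_j\in A'\cap F_{y_j}^{\perp}$, the space $U_j':=A'^{\perp}\cap F_{y_j}$ is a point of $S_{A'}$. It meets $T_0$ in $y_j$, and the quadric singular at $y_j$ is again $q_j$. The point $y_0\in G$ is unchanged. Its quadric lies in $A'$, but not in $A_0$, because $A_0\cap F_{y_0}^{\perp}=0$. So (\ref{rule8}) returns $A'$, and we obtain a point of the same fibre.
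\end{proof}

\begin{proposition}\label{section}
The restriction $\beta:\widetilde\cD\to \cB$ is birational.
\end{proposition}
\begin{proof}
Both varieties have dimension $55$, so we must prove generic injectivity.

\vskip 3pt
\noindent\emph{Step 1: concurrency is a linear condition on the pencil.} Take a general point of $\widetilde\cD$. We identify the target of the projection from $U_1+U_2+U_5$ with the plane $\PP\bigl(T_0/(U_1+U_2+y_5)\bigr)$. In it, the images of $\ell_3$ and $\ell_4$ meet at the point $c$ whose fibre is $C$.

The image of $y_6$ is different from $c$. Otherwise $z_6=y_6$, so the section $s$ defining $T_0$ vanishes on $C$. Then $s$ belongs to the pencil of sections defining $C$, because $s'\wedge s$ vanishes on $D$ for every $s'$ in that pencil. This is impossible, as $s(x_5)\neq 0$. The line joining $c$ to the image of $y_6$ therefore corresponds to a hyperplane $T_1\subseteq T_0$, which contains $U_1,U_2,y_5,y_6$.

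For $j=5,6$ we have $q_j^{\perp}=F_{y_j}+T_0$. So each $v\in \langle q_5,q_6\rangle^{\perp}$ is congruent modulo $T_0$ to some $f_j(v)\in F_{y_j}$, unique modulo $y_j$. We define a linear form
$$\mu:\langle q_5,q_6\rangle^{\perp}/T_0\longrightarrow T_0/T_1\cong\CC,\qquad v\mapsto f_6(v)-f_5(v).$$
It depends only on the image of our point in $\cB$. For $v\in T\setminus T_0$, the projection of $\ell_6$ is spanned by $y_6$ and $f_6(v)-f_5(v)$. Concurrency thus says that $\mu$ vanishes on $T$. Equivalently, $\mu\in A/\langle q_5,q_6\rangle$.

If $\mu$ is non-zero on the $2$-dimensional space $A_0^{\perp}/T_0$, it determines $T$. So it remains to show that $\mu\notin \langle q_7,q_8\rangle$ in $A/\langle q_5,q_6\rangle$.

\vskip 3pt
\noindent\emph{Step 2: $\mu\neq 0$.} Suppose $\mu=0$. Extend an equation of $T_1\subseteq T_0$ to $F_{y_j}+T_0$ by zero on $F_{y_j}$, for $j=5,6$. The two extensions agree on $\langle q_5,q_6\rangle^{\perp}$, so they glue to a linear form on $J$. Thus:
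\begin{enumerate}
\item[$(*)$] some element of $(F_{y_5}+F_{y_6})^{\perp}$ gives a non-zero section of $E$ vanishing at $x_1$ and $x_2$.
\end{enumerate}
We fix $S$ and show that $(*)$ allows too few parameters.

As we move in $\cD$, the tuple $(x_1,x_2,y_5,y_6)$ varies in dimension at least $9$. Indeed, $x_1,x_2,x_5,x_6$ are general. Suppose they determine $y_5,y_6$ up to finitely many choices. Then, together with the general point $x_3$, they determine $T_0=U_1+U_2+y_5+y_6+U_3$ up to finitely many choices. This is impossible, since $x_4$ still moves along $D$ and a hyperplane contains finitely many rulings. By the proof of Lemma \ref{meets}, $A$ is general in the $\PP^3$ of hyperplanes through $q_5,q_6$, and is a general hyperplane. So for fixed general $A$ the tuple varies in dimension at least $9+3-5=7$.

On the other hand, for fixed $A$ the points $y_5,y_6$ lie on the surface $R\cap X$. The planes $P_{y_5}$ and $P_{y_6}$ are not orthogonal, for otherwise $y_6\in \PP(T\cap F_{y_5})=\ell_5$. There are two cases.

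If $P_{y_5}\cap P_{y_6}=0$, then $(F_{y_5}+F_{y_6})^{\perp}=(P_{y_5}\wedge P_{y_6})\cap J$ by (\ref{Fperp}), and this space has dimension $3$. By $(*)$, the tuple varies in dimension at most $4+2=6$.

If $P_{y_5}\cap P_{y_6}\neq 0$, the line joining $y_5$ and $y_6$ lies in $X$. It does not lie in $R$, because $y_5$ is general in $R$ and $S$ is not uniruled. The lines on $X$ form a curve \cite{KPS}, so the tuple varies in dimension at most $1+4=5$. Both cases give a contradiction.

\vskip 3pt
\noindent\emph{Step 3: choosing $y_7$ and $y_8$.} The condition $\mu\notin \langle q_7,q_8\rangle$ is open on $\widetilde\cD$, so one example suffices. Fix $x_1,\ldots,x_6$ as above, a general $y_0\in\ell_1$, and a general hyperplane $A$ through $q_5,q_6,q_0$. These data determine $\mu$, which we view as a point of the plane $\PP(A/\langle q_5,q_6\rangle)$.

The projection of $\sigma(C_0)$ from $\langle q_5,q_6,q_0\rangle$ is a plane curve of degree at least $2$, and $A$ corresponds to a general line. So there are two points $y_7\in C_0$ with $q_7\in A$ and with distinct images in this plane. We choose one for which $q_7\neq \mu$ in $\PP(A/\langle q_5,q_6\rangle)$.

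Since $\cL^2\cdot h=32$, the image $\sigma(\Sigma)$ is a surface. Its projection from the general point $q_5$ is a non-degenerate surface in $\PP^4$, which has at most one vertex. As $q_6$ moves, the projection from $\langle q_5,q_6\rangle$ is a non-degenerate surface in $\PP^3$. The general plane $\PP(A/\langle q_5,q_6\rangle)$ cuts it in an irreducible curve which is not a line. So we can choose $y_8\in \Sigma$ with $q_8$ in this plane, and off the two lines joining $q_7$ to $q_0$ and to $\mu$.

Since $A$ is general, $y_7$ and $y_8$ can be taken off the rulings contained in $\Sigma$, and $y_7$ off $\PP(U_2+U_3+U_4)$. They then give a point of $\cD\cap \F'$ at which (\ref{rule8}) returns $A$ and $\mu\notin \langle q_7,q_8\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{eight}, and of Theorem \ref{main} for $n=8$]
By Proposition \ref{section}, the group $\Gamma$ acts generically freely on $\cB$, and $\cB/\Gamma\sim \cD$. Lemma \ref{pencil} and (a) give $\F_{14,8}\sim \cD\times \PP^1$. The rest is Proposition \ref{Drat}.
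\end{proof}

\section{The rationality of $\F_{14,2}$, $\F_{14,3}$ and $\F_{14,4}$}

Fewer than five general rulings satisfy no linear relation. We use instead the hyperplanes containing $W_{x_1}$, for which the whole ruling $\ell_1$ lies in $G$.

Fix a line $L_1$ in a Lagrangian subspace $L_3\subseteq M$, and put
$$U_1:=L_1\wedge L_3\ \subseteq\ \Pi:=\textstyle\bigwedge^2L_3\ \subseteq\ J.$$
Then $\ell_1=\PP(U_1)\subseteq G$, and $\Pi\subseteq F_e$ for all $e\in \ell_1$. In particular $U_1\in Y$. Its stabilizer $\Gamma_1\subseteq \Gamma$ is a parabolic subgroup of dimension $13$, with Levi factor $(\CC^*\times GL_2)/\{\pm 1\}\cong \CC^*\times GL_2$. So $\Gamma_1$ is \emph{special}: its torsors are Zariski locally trivial.

\begin{proposition}\label{closed}
A general $A\subseteq U_1^{\perp}$ is admissible. Birationally, $\Gr(5,U_1^{\perp})$ is a $\Gamma_1$-torsor over the $\PP^1$-bundle over $\F_{14,1}$ parametrizing hyperplanes of $W$ that contain $W_{x_1}$.
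\end{proposition}
\begin{proof}
Condition (A1) holds off $\ell_1$ by Bertini's theorem. Along $\ell_1$, the space $U_1^{\perp}$ generates the rank $7$ bundle $N^{\vee}_{\ell_1/G}(1)$, so five general elements are everywhere independent. This gives (A1).

The spaces $F_e/U_1$ form a bundle of rank $4$ and degree $-3$ on $\ell_1$, whose dual is generated by $U_1^{\perp}$. A general $A$ therefore generates this dual, with kernel $\OO_{\ell_1}(-3)$. Thus $T\cap F_e=U_1$ for $e\in \ell_1$, and no other point of $S_A$ meets $U_1$ non-trivially. In particular $F_e\cap (U_1+e)=e$ for $e\in X\setminus \ell_1$. So the arguments of Section 2 give (A3), and also (A2) away from the point $U_1$.

At $U_1$ we must show that $A\otimes U_1\to T^{\vee}_{U_1}Y$ is injective. Let $a\otimes u+a'\otimes u'$ lie in the kernel, where $u,u'$ is a basis of $U_1$. For $e=\lambda u+\lambda'u'$, the space $T_{U_1}Y$ contains $\Hom(U_1/e,F_e/U_1)$. So $\lambda'a-\lambda a'$ is orthogonal to $F_e$. It then defines a section of $\OO_{\ell_1}(-3)\otimes\OO_{\ell_1}(1)$, and hence is zero. This proves admissibility.

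Let $x_1\in S_A$ be the point $U_1$. Since $\ell_1\subseteq G$, we have $W_{x_1}\subseteq A$. We now argue as in the proof of Theorem \ref{model}. By Lemma \ref{recover}, the fibres of $A\mapsto (S_A,x_1)$ have dimension at most $13+1$. The source has dimension $35$, so this map dominates $\F_{14,1}$. The second assertion follows from Lemma \ref{recover} by comparing dimensions.
\end{proof}

By (\ref{formulas}), an element $a\in J$ lies in $\Pi^{\perp}$ if and only if it preserves $L_3$. In that case $\bar a(u):=a\circ u$ is an endomorphism of $\Pi\cong L_3^{\vee}$, equal to $-\frac12$ times the transpose of $a|_{L_3}$. We obtain an exact sequence
$$0\longrightarrow \Pi\longrightarrow \Pi^{\perp}\longrightarrow \mathfrak{sl}(\Pi)\longrightarrow 0.$$

Let $A\subseteq U_1^{\perp}$ be general. By (\ref{dict}) we have $W_{x_1}\subseteq \Pi^{\perp}$, so $W_{x_1}=A\cap \Pi^{\perp}$. This space maps isomorphically onto a general $\overline W\in \Gr(4,\mathfrak{sl}(\Pi))$. Also $\Pi$ injects into $J/A=H^0(E)$. We claim that
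\begin{equation}\label{Pi}
\Pi=H^0(E\otimes \mathfrak{m}_{x_1}^2).
\end{equation}
Indeed, $\Pi$ is spanned by the linear forms $\bar a(u)=Q_a(u,\cdot)$, with $a\in W_{x_1}$ and $u\in U_1$. For $\nu\in T_{x_1}S$, the bilinear form $Q_a(u,\nu(u'))$ on $U_1$ is alternating, because $\nu(u)$ is tangent to $R$ at $u$. For $a=q_y$ with $y\in \ell_1$, it has $y$ in its kernel, so it is zero. Thus $\Pi$ annihilates $\Theta_{x_1}$, which proves (\ref{Pi}).

Let $\overline\Gamma_1$ be the image of $\Gamma_1$ in $PGL(\Pi)$. It is the stabilizer of the line $\ell_1$, a special group of dimension $6$.

\begin{lemma}\label{tau}
There is a $\overline\Gamma_1$-equivariant rational map $\tau:\Gr(4,\mathfrak{sl}(\Pi))\dashrightarrow \PP(\Pi)$ such that, as a section of $E$ up to scalars, $\tau(\overline W)$ depends only on $(S,x_1)$. The action of $\overline\Gamma_1$ on $\Gr(4,\mathfrak{sl}(\Pi))$ is generically free.
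\end{lemma}
\begin{proof}
For $y\in \ell_1$, the quadric $q_y$ is the element $a\in W_{x_1}$ with $\bar a(y)=0$. So the twisted cubic $\sigma(\ell_1)$ lies on the cubic surface $\Delta:=\{\det \bar a=0\}\subseteq \PP(W_{x_1})$, and both are determined by $\overline W$.

The surface $\Delta$ is a general cubic through the twisted cubic. Indeed, a general such pair is defined by a general $3\times 3$ matrix of linear forms in four variables and by its first two columns. Multiplying on the left by a suitable invertible constant matrix makes the matrix traceless, without changing the pair.

Under $SL(U_1)$, the cubics through a twisted cubic form the representation $\Sym^5\oplus \Sym^3$. So $\Delta$ determines a general binary quintic on $\ell_1$. The classical linear covariant of degree $5$ of this quintic gives a point $y_*\in \ell_1$. We define $\tau(\overline W)$ to be the $1$-dimensional space $\bar q_{y_*}(U_1)=q_{y_*}(U_1,\cdot)$.

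An element of $\overline\Gamma_1$ fixing $\overline W$ preserves the quintic, so it acts trivially on $\ell_1$ and hence on $\PP(\overline W)$. It then fixes all points $\bar a(y)$, and so it is trivial.

It remains to see that $\Delta$ is independent of the hyperplane $A\supseteq W_{x_1}$. A general $a\in \Delta$ is a multiple of $\eps_1-\eps_2$, for some frame. Then $a\circ v=0$ for all $v$ in the $5$-dimensional space $(P_1\wedge P_2)\oplus \CC\eps_3$. This space is orthogonal to $a$, so it meets $\widehat T$ non-trivially, and it does not contain $\one$. Hence $Q_a$ is singular.

On the other hand, a general quadric in $W$ is smooth, by Bertini's theorem and because $\dim \sigma(R)\leq 3$. By Proposition \ref{sigma}(ii) the same holds in $W_{x_1}$, for general $x_1$. So $\Delta$ is supported on the discriminant surface of $\PP(W_{x_1})$. There are finitely many such cubics, so $\Delta$ is constant as $A$ moves in its pencil.
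\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n=2,3,4$]
Let $(S,x_1,\ldots,x_n)$ be general. We choose a section $\tau\in H^0(E\otimes \mathfrak{m}_{x_1}^2)$ independently of $x_2$. For $n=2$ it is the section of Lemma \ref{tau}, and for $n=3,4$ it is the one vanishing at $x_3$. Let $e\in \ell_2$ be the zero of $\tau$, and set
$$A:=W_{x_1}+\langle q_e\rangle.$$
The point $e$ is general on $\Sigma_{\tau}$. By (\ref{span}), $A$ is a general hyperplane containing $W_{x_1}$. Proposition \ref{closed} then gives a $\Gamma_1$-torsor $\widetilde\F_n$ over an open subset of $\F_{14,n}$, of dimension $32+2n$.

On this torsor $\tau\in \PP(\Pi)$ by (\ref{Pi}), the pairings $\Pi\times U_i\to\CC$ have rank $2$ for $i\geq 2$, and $(e,U_2)$ lies in
$$\cZ_{\tau}:=\{(e,U):\ e\in G\cap \PP(\tau^{\perp}),\ \ e\subseteq U\subseteq F_e\}.$$
Since $\tau$ is decomposable, $\cZ_\tau$ is a $\PP^4$-bundle over a Schubert divisor. It is thus rational of dimension $11$. The family of the $\cZ_{\tau}$ over $\PP(\Pi)$ is homogeneous under $GL(L_3)$, hence Zariski locally trivial.

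\vskip 3pt
\noindent\emph{The cases $n=3,4$.} Let $\cZ$ be the variety of triples $(U_3,e,U_2)$, where $U_3\in Y$, the space $\tau=\Pi\cap U_3^{\perp}$ is a line, and $(e,U_2)\in \cZ_{\tau}$. It is rational of dimension $23$. The torsor $\widetilde\F_n$ injects into the bundle with fibre $\Gr\bigl(5,(U_1+\cdots+U_n)^{\perp}\bigr)$ over an open subset of $\cZ\times Y^{n-3}$. This bundle has dimension
$$23+12(n-3)+5(9-2n)=32+2n,$$
so the injection is birational.

We check that $\Gamma_1$ acts generically freely on $\cZ$. First, $(U_2,U_3)$ is a general pair of frames up to the action of $\Gamma$. To see this, fix $U_3$ and move $L_3$. The isotropic plane $\tau$ then moves, since the subgroup $SL_2^3$ stabilizing $U_3$ fixes no isotropic plane. So the Schubert divisor defined by a general $e\in G$ contains such a $\tau$.

As in Lemma \ref{quot}, an element $g$ of the stabilizer therefore preserves each plane of both frames. Let $P'\neq P_e$ be a plane of the frame $U_2$. For fixed $L_1,L_3,U_3$ it is general in $G$, because $\Gr(2,P'^{\perp})$ meets $\PP(\tau^{\perp})$ for every $P'$. The plane $P'$ and the frame $U_3$ give a decomposition $M=\CC^2\otimes \CC^3$, and $g$ acts through the first factor. It fixes $L_1$, which is spanned by a tensor of rank two, so $g$ is trivial.

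As $\Gamma_1$ is special, $\cZ/\Gamma_1\times \AAA^{13}\sim \cZ$ is rational. By (a) and (b),
$$\F_{14,3}\sim \cZ/\Gamma_1\times \AAA^{15},\qquad \F_{14,4}\sim \cZ/\Gamma_1\times \AAA^{17},$$
and both are rational.

\vskip 3pt
\noindent\emph{The case $n=2$.} Now let $\cZ$ be the $27$-dimensional variety of triples $(\overline W,e,U_2)$ with $(e,U_2)\in \cZ_{\tau(\overline W)}$. The preimage of $\overline W$ in $(\Pi+U_2)^{\perp}$ has dimension $5$, and $W_{x_1}$ is a hyperplane in it. The space $A$ is then a point of $\PP\bigl((U_1+U_2)^{\perp}/W_{x_1}\bigr)=\PP^5$. Since $27+4+5=36$, the torsor $\widetilde\F_2$ is birational to this tower of projective bundles over $\cZ$.

By Lemma \ref{tau}, there is a subvariety $\mathcal{S}\subseteq \Gr(4,\mathfrak{sl}(\Pi))$ such that $\overline\Gamma_1\times \mathcal{S}\to \Gr(4,\mathfrak{sl}(\Pi))$ is birational. In particular $\mathcal{S}\times \AAA^6$ is rational. The part $\cZ'$ of $\cZ$ lying over $\mathcal{S}$ is birational to $\mathcal{S}\times \AAA^{11}$, hence rational. Moreover $\cZ/\Gamma_1\sim \cZ'/\Gamma_2$, where $\Gamma_2$ is the kernel of $\Gamma_1\to \overline\Gamma_1$. This is the connected solvable $7$-dimensional group of elements acting on $L_3$ by a scalar.

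This action is generically free. Indeed, $\tau$ is non-constant by equivariance, so $U_2$ is a general frame, and $L_3$ projects onto each of its three planes. Suppose $g\in Sp(M)$ acts on $L_3$ by the scalar $t$ and fixes $(e,U_2)$. Then it acts by $t$ on $P_e$, so $t=\pm 1$, and we may assume $t=1$. Now $g$ is unipotent, so it preserves each of the three planes, and it is the identity on each of them.

Connected solvable groups are special, so $\cZ'/\Gamma_2\times \AAA^7\sim \cZ'$ is rational. By (a) we have $\F_{14,2}\sim \cZ'/\Gamma_2\times \AAA^9$, which is therefore rational.
\end{proof}

This proves the first assertion of Theorem \ref{main}. The second follows from it, from \cite[Theorem 1.1]{FV} for $n=1$, and from \cite[Theorem 1.3]{Ma} for $n\geq 9$.

\begin{thebibliography}{KPS}

\bibitem[FV]{FV} G. Farkas and A. Verra, \emph{The universal $K3$ surface of genus $14$ via cubic fourfolds}, J. Math. Pures Appl. \textbf{111} (2018), 1--20.

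\bibitem[Han]{Han} F. Han, \emph{Geometry of genus sixteen $K3$ surfaces}, arXiv:2501.16013.

\bibitem[Has]{Has} B. Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23.

\bibitem[IM]{IM} A. Iliev and L. Manivel, \emph{Severi varieties and their varieties of reductions}, J. Reine Angew. Math. \textbf{585} (2005), 93--139.

\bibitem[KPS]{KPS} A. Kuznetsov, Yu. Prokhorov and C. Shramov, \emph{Hilbert schemes of lines and conics and automorphism groups of Fano threefolds}, Jpn. J. Math. \textbf{13} (2018), 109--185.

\bibitem[Ma]{Ma} S. Ma, \emph{Mukai models and Borcherds products}, arXiv:1909.03946.

\bibitem[Man]{Man} Yu. Manin, \emph{Cubic forms}, second edition, North-Holland, 1986.

\bibitem[Me]{Me} J. Meng, \emph{Projective models of genus $21$ $K3$ surfaces}, arXiv:2611.20018.

\bibitem[M1]{M1} S. Mukai, \emph{On the moduli space of bundles on $K3$ surfaces I}, in: Vector bundles on algebraic varieties (Bombay, 1984), Oxford University Press, 1987, 341--413.

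\bibitem[M2]{M2} S. Mukai, \emph{Curves, $K3$ surfaces and Fano $3$-folds of genus $\leq 10$}, in: Algebraic geometry and commutative algebra I, Kinokuniya, 1988, 357--377.

\bibitem[M3]{M3} S. Mukai, \emph{$K3$ surfaces of genus sixteen}, Adv. Stud. Pure Math. \textbf{70} (2016), 379--396.

\bibitem[Nu]{Nu} H. Nuer, \emph{Unirationality of moduli spaces of special cubic fourfolds and $K3$ surfaces}, Algebr. Geom. \textbf{4} (2017), 281--289.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques I}, Invent. Math. \textbf{26} (1974), 271--302.

\bibitem[Ve]{Ve} A. Verra, \emph{The unirationality of the moduli spaces of curves of genus $14$ or lower}, Compositio Math. \textbf{141} (2005), 1425--1444.

\end{thebibliography}

\end{document}
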